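\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Was}{\mathcal{W}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Law}{\operatorname{Law}}

\title{The sharp rate of convergence for reflected particles with a prescribed mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ reflected diffusions on an interval whose empirical mean is held on a given curve by a common force. Coghi, Dreyer, Friz, Gajewski, Guhlke and Maurelli proved convergence to a McKean--Vlasov SDE, at rate $(\log N)^{-1/2}$ for smooth drifts. We prove the optimal rate $N^{-1/2}$ in the $1$-Wasserstein distance. The drift need only be continuous and one-sided Lipschitz, and it may blow up arbitrarily fast at the boundary. The constant depends only on the one-sided Lipschitz constant, the time horizon and an upper bound for the noise. Under further assumptions the same rate holds for whole trajectories, and uniformly in time.
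\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about diffusions which are reflected at the endpoints of an interval and are all pushed by one force, chosen so that their empirical mean follows a given curve. We determine how fast such a system approaches its mean-field limit.

\textbf{The model and the results}. The system, studied by Coghi, Dreyer, Friz, Gajewski, Guhlke and Maurelli \cite{CDF}, is
\begin{equation}\label{eq:ps}
\rmd X^i_t=-\mu(X^i_t)\rmd t+\sigma\rmd W^i_t+\rmd K^N_t-\rmd k^i_t,\qquad X^i_t\in[0,1],\qquad \frac1N\sum_{i=1}^NX^i_t=q(t).
\end{equation}
The $W^i$ are independent Brownian motions, $k^i$ reflects $X^i$ at $0$ and $1$, and $K^N$ enforces the last equality. The limit equation, in which $\bar K$ is deterministic, is
\begin{equation}\label{eq:mv}
\rmd\bar X_t=-\mu(\bar X_t)\rmd t+\sigma\rmd W_t+\rmd\bar K_t-\rmd\bar k_t,\qquad \bar X_t\in[0,1],\qquad \E\bar X_t=q(t).
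\end{equation}
Put $L^N_t=\frac1N\sum_i\delta_{X^i_t}$ and $\nu_t=\Law(\bar X_t)$, and let $\Was_p$ be the $p$-Wasserstein distance.

In \cite{CDF}, well-posedness of \eqref{eq:mv} and convergence of the particle system are proved for Lipschitz $q$ and for a one-sided Lipschitz drift $-\mu$ of class $C^2$ in $(0,1)$. Near the boundary the drift must point inwards and grow at most like the inverse distance. For $\mu\in C^2([0,1])$ and recentred i.i.d.\ initial positions, that paper also shows that $\E\sup_{t\le T}\Was_2(L^N_t,\nu_t)=O((\log N)^{-1/2})$.

We assume only that $\mu$ is continuous in $(0,1)$, that $\mu(x)+cx$ is nondecreasing, and that $q$ is continuous with values in $(0,1)$. Both equations remain well-posed (Theorem \ref{thm:wp}). Our main result, Theorem \ref{thm:main}, gives
\[
\E\sup_{t\le T}\Was_1(L^N_t,\nu_t)\le e^{cT}\Big(\E\Was_1(L^N_0,\nu_0)+C\,\frac{1+|\sigma|\sqrt T}{\sqrt N}\Big)
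\]
for all initial data, with an \emph{absolute} constant $C$. For the quantity considered in \cite{CDF} this yields the rate $N^{-1/4}$. Neither exponent can be improved in general (Proposition \ref{prop:sharp}).

Two further results hold when $\sigma\ne0$ and $\mu$ is locally Lipschitz in $(0,1)$. First, $K^N$ and all the trajectories converge at rate $N^{-1/2}$ in the uniform norm, for every initial law except the one carried by $\{0,1\}$ (Theorem \ref{thm:path}). For that law the estimate can fail. Second, if $\mu$ is nondecreasing, the rate for the marginals is uniform in time (Theorem \ref{thm:long}). This includes the basic example $\mu=0$. We do not obtain a time-uniform bound for non-monotone $\mu$.

\textbf{Motivation}. The equations describe an electrode of a lithium-ion battery \cite{DGH,DHM,GGM}. There $X^i$ is the filling degree of a storage particle and $q$ is the state of charge. The relevant $\mu$ diverges logarithmically at $0$ and $1$, so the rate in \cite{CDF} does not apply to it. Our estimate does, and it does not deteriorate as the noise becomes small or as $q$ approaches $0$ or $1$.

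\textbf{Background}. Mean-field limits of reflected diffusions go back to Sznitman \cite{Szn84}. When the particles interact only through their coefficients, synchronous coupling \cite{Szn91} leads to optimal rates, see \cite{HST}. Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL} obtain rates under a constraint on the law, but with no boundary for the individual particles.

Apart from \cite{CDF}, the closest work is by Baker, Hambly and Jettkant \cite{BHJ}. They consider Brownian particles on a half-line, each pushed towards the boundary by $\alpha$ times the average reflection term. They obtain the rate $N^{-1/2}$ for $\alpha<1$. At the critical value $\alpha=1$, where the limit conserves its mean, they prove convergence without a rate. Atar \cite{Ata} treats feedback of the opposite sign and random coefficients. The feedback in \eqref{eq:ps} has exactly the critical strength, because averaging over $i$ shows that $K^N$ contains $\frac1N\sum_ik^i$. We know of no earlier improvement of the logarithmic rate for \eqref{eq:ps}.

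\textbf{Novelty and method of proof}. Replace $K^N$ by its deterministic counterpart. The particles become independent, and their mean misses $q$ by an error $e$ of order $N^{-1/2}$. The question is how far a common force must move them in order to cancel $e$. Particles held by the boundary or by a steep drift hardly respond to such a force, so the force may be much larger than $e$.

We overcome this with two estimates. The first is deterministic: the average displacement is at most $\sup|e|$ times a factor which is only \emph{logarithmic} in the ratio of the force to $\sup|e|$, and never exceeds $2+2\log N$ (Lemma \ref{lem:dual}). The second is probabilistic: at the times when the particles respond weakly to a force, they also respond weakly to their own noise, so $e$ is smaller by a \emph{power} of the response (Lemma \ref{lem:error}). We split $e$ dyadically according to the response, and the resulting series converges.

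The $L^2$ argument for uniqueness is taken from \cite{CDF}. The $L^1$ contraction is an instance of the principle of Crandall and Tartar \cite{CT}. The proof of Lemma \ref{lem:dual} bounds the total movement in an averaging dynamics, a type of question studied by Chazelle \cite{Cha}.

\textbf{Organization of the paper}. Section \ref{sec:setting} contains the assumptions and the statements, and Section \ref{sec:proof} the proofs. The deterministic problem for one particle is treated in the Appendix.

\section{The setting and the main results}\label{sec:setting}

\subsection{The particle system}

We fix $T>0$ and, without loss of generality, $\sigma\ge0$. Let $C_0$ be the space of continuous $w:[0,T]\to\R$ with $w_0=0$. We write $\|w\|$ for the uniform norm and $\omega_\delta(w)=\sup_{|t-s|\le\delta}|w_t-w_s|$. The next two conditions are in force throughout.

\begin{condition}\label{cond:mu}
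The function $\mu:(0,1)\to\R$ is continuous, and $x\mapsto\mu(x)+cx$ is nondecreasing for some $c\ge0$. We set $\mu(0)=\mu(0+)\in[-\infty,\infty)$ and $\mu(1)=\mu(1-)\in(-\infty,\infty]$.
\end{condition}

\begin{condition}\label{cond:q}
The function $q$ is continuous, and $\xi\le q\le1-\xi$ for some $\xi>0$.
\end{condition}

By Condition \ref{cond:mu}, for $0<\rho<1/2$ there is a finite $b_\rho\ge0$ such that $\mu\le b_\rho$ on $[0,1-\rho]$ and $\mu\ge-b_\rho$ on $[\rho,1]$. Put $\beta(\delta)=\inf_\rho(\rho+b_\rho\delta)$, which tends to $0$ with $\delta$.

\begin{proposition}\label{prop:one}
For $x\in[0,1]$ and $w\in C_0$ there is exactly one pair $(X,k)$, with $X\in C([0,T];[0,1])$ and $k\in C_0$ of bounded variation, such that $\int_0^T|\mu(X_t)|\rmd t<\infty$ and
\[
X_t=x+w_t-\int_0^t\mu(X_s)\rmd s-k_t,\qquad \rmd k_t=(1_{X_t=1}-1_{X_t=0})\,\rmd|k|_t.
\]
Here $|k|$ is the total variation of $k$. Writing $X=\Gamma(x,w)$, we have
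\begin{equation}\label{eq:lip}
\|\Gamma(x,w)-\Gamma(x',w')\|\le e^{cT}(|x-x'|+2\|w-w'\|),\qquad \omega_\delta(X)\le\omega_\delta(w)+\beta(\delta).
\end{equation}
If $\omega_\delta(w)+\beta(\delta)<1/3$, then $\int_0^T|\mu(X_t)|\rmd t+|k|_T\le C_{\mu,T}(1+1/\delta)$.
\end{proposition}

This is a one-dimensional multivalued Skorokhod problem, see \cite{Cep}. The Appendix gives a direct proof.

Let $W,W^1,W^2,\dots$ be independent Brownian motions for a filtration $(\F_t)_t$ satisfying the usual conditions. The initial positions $X^i_0\in[0,1]$ are $\F_0$-measurable and have empirical mean $q(0)$. No independence or exchangeability is assumed. A solution of \eqref{eq:ps} is given by an adapted process $K^N$ with paths in $C_0$ such that the processes $X^i=\Gamma(X^i_0,\sigma W^i+K^N)$ have empirical mean $q(t)$ at all times.

\subsection{The McKean--Vlasov SDE}

Let $\bar X_0\in[0,1]$ be $\F_0$-measurable, with law $\nu_0$ and mean $q(0)$. A solution of \eqref{eq:mv} is given by a deterministic $\bar K\in C_0$ such that $\bar X=\Gamma(\bar X_0,\sigma W+\bar K)$ has expectation $q(t)$ at all times. We put
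\[
\bar X^i=\Gamma(X^i_0,\sigma W^i+\bar K),\qquad \alpha_N=\E\Was_1(L^N_0,\nu_0).
\]
The $\bar X^i$ are independent given $\F_0$.

\begin{remark}
In \cite{CDF} the convention is $\mu(0)=\mu(1)=0$. Suppose that $\sigma>0$, $q$ is Lipschitz and $N\ge2$. Under either convention the solutions are then semimartingales whose quadratic variation is a positive multiple of $t$. They spend no time at the endpoints, so the two notions of solution agree. For $\sigma=0$ the convention can matter, and ours keeps the one-sided Lipschitz bound valid up to the boundary.
\end{remark}

\subsection{The main results}

\begin{theorem}\label{thm:wp}
Both \eqref{eq:ps} and \eqref{eq:mv} have a solution, and $(X^i)_i$ and $\bar X$ are pathwise unique. Moreover $\E\big[\int_0^T|\mu(\bar X_t)|\rmd t+|\bar k|_T\big]<\infty$.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $N\ge1$,
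\begin{align}
\E\sup_{t\le T}\Was_1(L^N_t,\nu_t)&\le e^{cT}\Big(\alpha_N+C\,\frac{1+\sigma\sqrt T}{\sqrt N}\Big),\label{eq:main1}\\
\sup_{t\le T}\frac1N\sum_{i=1}^N\E|X^i_t-\bar X^i_t|&\le e^{cT}\Big(2\alpha_N+C\,\frac{\sigma\sqrt T}{\sqrt N}\Big).\label{eq:main2}
\end{align}
If $\alpha_N\to0$, then $\frac1N\sum_i\delta_{X^i}$ converges in probability to $\Law(\bar X)$ as a measure on $C([0,T])$.
\end{theorem}

\begin{remark}\label{rmk:init}
Take i.i.d.\ variables $\zeta^i$ with law $\nu_0$. Let $X^i_0$ be the projection of $\zeta^i+a$ onto $[0,1]$, where $a$ is chosen to make the empirical mean $q(0)$. This is the recentring used in \cite{CDF} whenever that stays in $[0,1]$. All the differences $X^i_0-\zeta^i$ have the same sign, so $\frac1N\sum_i|X^i_0-\zeta^i|=|\frac1N\sum_i\zeta^i-q(0)|$. Since $\Was_1$ is the $L^1$ distance between distribution functions, it follows that $\alpha_N\le N^{-1/2}$. As $\Was_2^2\le\Was_1$ on $[0,1]$, we get from \eqref{eq:main1}
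\begin{equation}\label{eq:w2}
\E\sup_{t\le T}\Was_2(L^N_t,\nu_t)=O(N^{-1/4}).
\end{equation}
Starting $\bar X^i$ from $\zeta^i$ gives i.i.d.\ copies of $\bar X$, and changes $\bar X^i$ by at most $e^{cT}|X^i_0-\zeta^i|$.
\end{remark}

\begin{theorem}\label{thm:path}
Assume that $\mu$ is locally Lipschitz in $(0,1)$ and that $P(0<\bar X_t<1)>0$ for all $t\in[0,T]$. Then there is $C'$, independent of $N$ and of the $X^i_0$, such that
\begin{equation}\label{eq:path}
\E\Big[\max_{i\le N}\|X^i-\bar X^i\|+\min\{1,\|K^N-\bar K\|\}\Big]\le C'(\alpha_N+N^{-1/2}).
\end{equation}
For $\sigma>0$, the assumption on $\bar X$ holds if and only if $\nu_0\ne(1-q(0))\delta_0+q(0)\delta_1$.
\end{theorem}

\begin{theorem}\label{thm:long}
Assume that $\sigma>0$, that $\mu$ is nondecreasing and locally Lipschitz in $(0,1)$, and that $q:[0,\infty)\to[\xi,1-\xi]$ is uniformly continuous. Then there are $C',\gamma>0$, depending only on $\mu,\sigma,q$, such that for all $t\ge0$, all $N$ and all initial data
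\[
\E\sup_{s\in[t,t+1]}\Was_1(L^N_s,\nu_s)\le C'(e^{-\gamma t}\alpha_N+N^{-1/2}).
\]
\end{theorem}

\begin{proposition}\label{prop:sharp}
Let $\mu=0$, $\sigma=1$ and $q\equiv1/2$.
\begin{enumerate}
\item[(i)] If $\nu_0$ is uniform, then $\liminf_N\sqrt N\,\E\sup_{t\le T}\Was_1(L^N_t,\nu_t)>0$, however the initial positions are chosen.
\item[(ii)] If $\nu_0=\frac12(\delta_{1/4}+\delta_{3/4})$, the left side of \eqref{eq:w2} has exact order $N^{-1/4}$.
\item[(iii)] If $\nu_0=\frac12(\delta_0+\delta_1)$ and $T=1/16$, there is no constant $C'$ for which \eqref{eq:path} holds.
\end{enumerate}
\end{proposition}

\section{The proof}\label{sec:proof}

\subsection{The strategy}

We work with the implicit Euler scheme, in which drift and reflection merge into one monotone Lipschitz map. The main estimates use nothing else about this map, which is why their constants are absolute.
\begin{itemize}
\item Subsections \ref{sec:stab} and \ref{sec:comp} contain the deterministic estimates and prove Theorem \ref{thm:wp}.
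\item Subsection \ref{sec:ind} contains the estimates for independent particles.
\item Subsection \ref{sec:conv} combines the two and proves Theorem \ref{thm:main}. The remaining statements are proved after that.
\end{itemize}
The letter $C$ denotes absolute constants and $C'$ denotes constants depending on the data. The average over a probability space $(I,\pi)$ of labels is written $\av{\cdot}$. Unless another space is named, $I=\{1,\dots,N\}$ with the uniform measure.

\subsection{Uniqueness and stability}\label{sec:stab}

Let $H(w)$ be the $\frac13$-H\"older seminorm of $w$. An \emph{ensemble} is a probability space $(I,\pi)$ with measurable maps $x:I\to[0,1]$ and $w:I\to C_0$ such that $\av{x}=q(0)$ and $\av{H(w)^3}<\infty$. A \emph{multiplier} is a path $K\in C_0$ such that $X=\Gamma(x,w+K)$ satisfies $\av{X_t}=q(t)$ for all $t$. The choice $I=\Omega$ gives \eqref{eq:mv}. The choice $I=\{1,\dots,N\}$, for a fixed realization of the noise, gives \eqref{eq:ps}. This common treatment is the pathwise viewpoint of \cite{Tan,CDF}.

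\begin{lemma}\label{lem:uniq}
For every multiplier, $\av{\int_0^T|\mu(X_t)|\rmd t+|k|_T}<\infty$. Any two multipliers give the same $X$, $\pi$-a.s.
\end{lemma}

\begin{proof}
The last bound in Proposition \ref{prop:one} applies to $w+K$ with $1/\delta=C'(1+H(w)^3)$, where $C'$ depends on $K$ and $\mu$. This gives the first claim. For two multipliers, averaging the equations then shows that $K-K'$ has bounded variation. The chain rule, Condition \ref{cond:mu} and the signs of $\rmd k,\rmd k'$ give
\[
\rmd|X-X'|^2\le2c|X-X'|^2\rmd t+2(X-X')\,\rmd(K-K').
\]
The last term has average zero, so Gronwall's lemma yields $X=X'$.
\end{proof}

We turn to discrete time. Let $J_1,\dots,J_m:\R\to\R$ be nondecreasing and $1$-Lipschitz. The \emph{chain} with starting point $x_0$ and input $(u_n)_{0\le n\le m}$, where $u_0=0$, is defined by
\[
x_n=J_n(x_{n-1}+u_n-u_{n-1}).
\]

\begin{lemma}\label{lem:comp}
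Let $\Delta$ be the difference of two chains with the same maps, and $D$ the difference of their inputs. Then
\begin{equation}\label{eq:rec}
\Delta_n=s_n(\Delta_{n-1}+D_n-D_{n-1})\qquad\text{with }s_n\in[0,1].
\end{equation}
For $l<n$, $\Delta_n$ is a convex combination of $\Delta_l+D_n-D_l$ and of the numbers $D_n-D_j$, $l<j\le n$. In particular $|\Delta_n|\le|\Delta_0|+2\max_j|D_j|$. If $\Delta_0=0$ and $D_n=\max_{0\le j\le n}D_j$, then $\Delta_n\ge0$.
\end{lemma}

\begin{proof}
Take for $s_n$ a difference quotient of $J_n$, and iterate the identity $D_n-\Delta_n=s_n(D_{n-1}-\Delta_{n-1})+(1-s_n)D_n$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $\Delta_n$ and $s_n$ be bounded measurable functions on $(I,\pi)$ which satisfy \eqref{eq:rec}, with $D_n$ independent of the label. Suppose that $|\av{\Delta_n}|\le\eps$ for all $n$.
\begin{enumerate}
\item[(a)] If $\eps=0$, then $\av{|\Delta_n|}$ is nonincreasing.
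\item[(b)] If $\Delta_0=0$ and $|\Delta_j|\le A$ for all $j$, then $\av{|\Delta_n|}\le\eps(3+2\log(1/\delta))+2\delta A$ for all $\delta\in(0,1]$.
\item[(c)] If $\Delta_0=0$ and $\pi$ is uniform on $N$ points, then $\av{|\Delta_n|}\le\eps(2+2\log N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $D_n\le D_{n-1}$, then $\Delta_n^+\le\Delta_{n-1}^+$. Otherwise $\Delta_n^-\le\Delta_{n-1}^-$. When $\eps=0$ we have $\av{|\Delta_j|}=2\av{\Delta_j^\pm}$, and (a) follows.

For (b) and (c), fix $n$ and put $v_n=\operatorname{sign}\Delta_n$, $y_n=\av{v_n}$. Define backwards
\begin{equation}\label{eq:back}
y_{j-1}=\frac{\av{s_jv_j}}{\av{s_j}},\qquad v_{j-1}=s_jv_j+(1-s_j)y_{j-1},
\end{equation}
with $y_{j-1}=y_j$ if $\av{s_j}=0$. Then $|v_j|\le1$ and $\av{v_j}=y_j$ for all $j$. Put $a_j=\av{(v_j-y_j)\Delta_j}$. The function $s_j(v_j-y_{j-1})=v_{j-1}-y_{j-1}$ has average zero, so \eqref{eq:rec} gives $\av{(v_j-y_{j-1})\Delta_j}=a_{j-1}$. Hence, for every $l\le n$,
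\begin{equation}\label{eq:dual}
\av{|\Delta_n|}=y_n\av{\Delta_n}+a_l+\sum_{j=l+1}^n(y_{j-1}-y_j)\av{\Delta_j}.
\end{equation}

It remains to bound the variation of $y$. Let
\[
M_j=\av{(v_j-y_j)^+}=\av{(v_j-y_j)^-}\le1,\qquad R_j=\operatorname{ess\,sup}|v_j-y_j|\le2,
\]
and let $z=|y_{j-1}-y_j|$, so that $z\le R_j$. If $M_j=0$, then $z=0$ and $M_{j-1}=0$. Let $M_j>0$ and, say, $y_{j-1}\ge y_j$. Since $(u-z)^+\le(1-z/R_j)u^+$ for $u\le R_j$,
\[
M_{j-1}\le\av{(v_j-y_j-z)^+}\le(1-z/R_j)M_j.
\]
If $y_{j-1}<y_j$, the negative parts give the same bound. Thus $M_{j-1}\le M_j$ and
\begin{equation}\label{eq:var}
|y_{j-1}-y_j|\le\frac{R_j}{M_j}(M_j-M_{j-1})\le\int_{M_{j-1}}^{M_j}\frac{2}{u}\,\rmd u.
\end{equation}

For (b), let $l$ be the largest index with $M_l\le\delta$, or $l=0$ if there is none. In both cases $|a_l|\le2\delta A$. The increment of $y$ with $j=l+1$ is at most $2$. By \eqref{eq:var}, those with $j\ge l+2$ add up to at most $2\log(1/\delta)$. Now use \eqref{eq:dual}.

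For (c), we also have $R_j\le NM_j$. The total variation of $y$ is therefore at most $\int_0^1\min(2/u,N)\rmd u\le1+2\log N$. Use \eqref{eq:dual} with $l=0$.
\end{proof}

\subsection{Compactness for the implicit scheme}\label{sec:comp}

Let $h=T/m$, $t_n=nh$ and $r=1-ch$, with $m$ so large that $r>0$. For $y\in\R$, let $J(y)$ be the unique $x\in[0,1]$ such that
\[
y-x=h\mu(x)\ \text{ if }0<x<1,\qquad y-x\le h\mu(0)\ \text{ if }x=0,\qquad y-x\ge h\mu(1)\ \text{ if }x=1.
\]
The function $x+h\mu(x)$ is continuous and increases with slope at least $r$. So $J$ is well defined, nondecreasing and $r^{-1}$-Lipschitz, with $J(-\infty)=0$ and $J(+\infty)=1$. The \emph{scheme} for $(x,w)$ is given by $x_0=x$ and $x_n=J(x_{n-1}+w_{t_n}-w_{t_{n-1}})$. Sequences on the grid are interpolated linearly.

The scheme becomes a chain after rescaling. If $x_n$ is the scheme for $(x,w+g)$, then $r^nx_n$ is the chain with
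\begin{equation}\label{eq:scale}
J_n(y)=r^nJ(r^{1-n}y+g_{t_n}-g_{t_{n-1}}),\qquad u_n=\sum_{j=1}^nr^{j-1}(w_{t_j}-w_{t_{j-1}}).
\end{equation}
Note that $r^{-m}\to e^{cT}$ as $h\to0$.

For $0\le t_n-t_l\le\delta$, the scheme for $(x,w)$ satisfies
\begin{equation}\label{eq:oneside}
x_n-x_l\ge\min\Big\{w_{t_n}-w_{t_l},\ 1-x_l+\min_{l\le j\le n}(w_{t_n}-w_{t_j})\Big\}-\beta(\delta).
\end{equation}
Indeed, let $j$ be the last index in $(l,n]$ with $x_j>1-\rho$, or $j=l$ if there is none. Since $y-J(y)\le hb_\rho$ whenever $J(y)\le1-\rho$, we have $x_n\ge x_j+w_{t_n}-w_{t_j}-b_\rho\delta$. Optimizing over $\rho$ gives \eqref{eq:oneside}. Together with its mirror image, this implies
\begin{equation}\label{eq:modx}
|x_n-x_l|\le\omega_\delta(w)+\beta(\delta).
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:scheme}
If $h\to0$, $x^h\to x$ and $\|w^h-w\|\to0$, then the scheme for $(x^h,w^h)$ converges uniformly to $\Gamma(x,w)$.
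\end{lemma}

Given an ensemble, we choose $K^h_{t_1},K^h_{t_2},\dots$ successively, with $K^h_0=0$, so that the schemes for $(x,w+K^h)$ have average $q(t_n)$ at step $n$. The intermediate value theorem makes this possible. Since $J$ is monotone, the positions do not depend on the choice. We call them the \emph{constrained scheme} $X^h$.

\begin{lemma}\label{lem:exist}
Put $\Theta(\delta)=\omega_\delta(q)+\av{\omega_\delta(w)}+\beta(\delta)$. Then
\begin{equation}\label{eq:modK}
\xi\min\{1,|K^h_{t_n}-K^h_{t_l}|\}\le\Theta(\delta)\qquad\text{for }|t_n-t_l|\le\delta.
\end{equation}
A multiplier exists, $\av{\|X^h-X\|}\to0$, and $\av{\omega_\delta(X)}\le(1+1/\xi)\Theta(\delta)$.
\end{lemma}

\begin{proof}
Let $l<n$ and, say, $K^h_{t_n}\ge K^h_{t_l}$. We may replace $n$ by a maximum point of $j\mapsto K^h_{t_j}$ on $[l,n]$. Put $a=\min\{1,K^h_{t_n}-K^h_{t_l}\}$. Since $\min\{a,1-x_l\}\ge a(1-x_l)$, inequality \eqref{eq:oneside} for $w+K^h$ gives
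\[
x_n-x_l\ge a(1-x_l)-\omega_\delta(w)-\beta(\delta).
\]
Averaging proves \eqref{eq:modK}. As $\Theta(0+)=0$, every sequence $h\to0$ has a subsequence along which $K^h$ converges uniformly. By Lemma \ref{lem:scheme} the limit is a multiplier and $X^h\to X$ along this subsequence. Lemma \ref{lem:uniq} then gives convergence of the whole family $X^h$. The last claim follows from \eqref{eq:modx}, \eqref{eq:modK} and $\omega_\delta(X)\le1$.
\end{proof}

Rescaling by \eqref{eq:scale}, applying Lemma \ref{lem:dual}(a) and letting $h\to0$, we obtain the following.

\begin{corollary}\label{cor:L1}
If two ensembles differ only in their starting points $x,x'$, then $\av{|X_t-X'_t|}\le e^{ct}\av{|x-x'|}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Lemmas \ref{lem:uniq} and \ref{lem:exist} give everything except adaptedness in \eqref{eq:ps}. The $X^i$ are limits of the constrained scheme, so they are measurable and nonanticipating functions of the initial positions and the noise. By the equation, so are the differences $k^i-k^j$.

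Subtract the measure $\max_{j:X^j_t<1}\rmd k^j_t$ from $\rmd K^N_t$ and from each $\rmd k^i_t$. The maximum refers to densities with respect to a dominating measure, and it is over a nonempty set because $q<1$. It is nonpositive, and it vanishes at times when some particle is in $(0,1)$. Hence the equation and the sign conditions are preserved. The new $\rmd k^i_t$ equals $\min_{j:X^j_t<1}\rmd(k^i-k^j)_t$. So the new $k^i$ are adapted, and therefore so is the new $K^N$.
\end{proof}

\subsection{Estimates for independent chains}\label{sec:ind}

We use symmetrization by independent random signs $\varepsilon_i$, and three further known facts.
\begin{itemize}
\item \emph{The Maurey--Pisier inequality} \cite[Theorem 2.2]{Pis}. Let $G,G'$ be independent copies of a nondegenerate centred Gaussian vector, $F$ a Lipschitz map into a Euclidean space and $\Psi$ a convex function. Then $\E\Psi(F(G)-\E F(G))\le\E\Psi(\frac\pi2\nabla F(G)G')$.
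\item \emph{Dudley's bound} \cite[Section 2.2]{VW}. Let $(Z_n)$ be a finite real family whose increments have sub-Gaussian norm at most $d(n,l)$, for a pseudometric $d$ with covering numbers $\mathcal N$. Then the $L^2$ norm of $\max_{n,l}|Z_n-Z_l|$ is at most $C\int_0^{\operatorname{diam}}\sqrt{\log(1+\mathcal N(u))}\,\rmd u$.
\item For vectors $f_i$ in a Hilbert space, the norm of $\sum_i\varepsilon_if_i$ has sub-Gaussian norm at most $C(\sum_i|f_i|^2)^{1/2}$ \cite[Theorem 4.7]{LT}.
\end{itemize}

Fix deterministic maps $J_n$ as in Subsection \ref{sec:stab}, deterministic starting points $x^i$, times $0=\tau_0<\dots<\tau_m=1$, and independent Brownian motions $B^1,\dots,B^N$ on $[0,1]$. Let $Y^{i,\lambda}$ be the chain from $x^i$ with input $B^i_{\tau_n}+\lambda\tau_n$, and put $Y^i=Y^{i,0}$.

In the chain $Y^i$ the argument of $J_n$ has a density. So $J_n$ is a.s.\ differentiable there, with a derivative $s^i_n\in[0,1]$. For $j\le n$, the derivative of $Y^i_n$ with respect to the $j$-th increment of the input is $S^i_{j,n}=s^i_j\cdots s^i_n$. We measure the response to a drift by
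\[
V^{i,0}_n=\sum_{j=1}^nS^i_{j,n}(\tau_j-\tau_{j-1}),\qquad V^{i,\lambda}_n=\frac{Y^{i,\lambda}_n-Y^i_n}{\lambda}\quad(\lambda\ne0),\qquad \bar V_n=\E\av{V^0_n}.
\]

\begin{lemma}\label{lem:resp}
We have $0\le V^{i,\lambda}_n\le\tau_n$. For each $\lambda$ there is a random variable $\eta(\lambda)\in[0,1]$ with $\E\eta(\lambda)\le4/\sqrt N$ such that $|\av{V^\lambda_n}-\bar V_n|\le|\lambda|+\eta(\lambda)$ for all $n$.
\end{lemma}

\begin{proof}
Each $V^{i,\lambda}$ starts at $0$ and satisfies \eqref{eq:rec} with $D_n=\tau_n$. Hence it is nonnegative, and $A^i_n=\tau_n-V^{i,\lambda}_n$ is nondecreasing in $n$ with values in $[0,1]$. Put $\eta(\lambda)=\max_n|\av{A_n}-\E\av{A_n}|$. By symmetrization,
\[
\E\eta(\lambda)\le\frac2N\int_0^1\E\max_n\Big|\sum_i\varepsilon_i1_{A^i_n>z}\Big|\,\rmd z.
\]
Given $A$, the sums run over increasing sets of labels. Doob's inequality bounds the integrand by $2\sqrt N$.

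For $\lambda\ne0$, Fubini's theorem shows that $\E V^{i,\lambda}_n$ is the average, over $u$ between $0$ and $\lambda$, of the expectation of $V^{i,0}_n$ computed with $B^i_\tau+u\tau$ in place of $B^i_\tau$. By the Cameron--Martin formula and Pinsker's inequality, this shift changes the law by at most $|u|/2$ in total variation. Thus $|\E V^{i,\lambda}_n-\E V^{i,0}_n|\le|\lambda|$.
\end{proof}

For integers $p\ge0$, put
\[
e_n=\E\av{Y_n}-\av{Y_n},\qquad \eps_p=\max\{|e_n|:\bar V_n\le2^{-p}\}.
\]
The sequence $\eps_p$ is nonincreasing, and $\eps_0=\max_n|e_n|$.

\begin{lemma}\label{lem:error}
We have $\E\eps_p^2\le CN^{-1}(2^{-p}+N^{-1/2})^{1/2}$.
\end{lemma}

\begin{proof}
Let $(\tilde B^i)_i$ be an independent copy of $(B^i)_i$. The set $\{n:\bar V_n\le2^{-p}\}$ is deterministic, so the Maurey--Pisier inequality gives
\[
\E\eps_p^2\le\frac{\pi^2}{4N}\,\E\max_{\bar V_n\le2^{-p}}Z_n^2,\qquad Z_n=\frac1{\sqrt N}\sum_i\sum_{j=1}^nS^i_{j,n}(\tilde B^i_{\tau_j}-\tilde B^i_{\tau_{j-1}}).
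\]
Condition on $(B^i)_i$. Then $Z$ is centred Gaussian with $Z_0=0$. On the index set in question its variance is at most $\av{V^0_n}\le v:=2^{-p}+\eta(0)\le2$.

Let $l\le n$. We use $(S^i_{j,l}-S^i_{j,n})^2\le S^i_{j,l}-S^i_{j,n}$ for $j\le l$, and $(S^i_{j,n})^2\le2-S^i_{j,n}$ for $l<j\le n$. This bounds the conditional variance of $Z_n-Z_l$ by
\[
(2\tau_n-\av{V^0_n})-(2\tau_l-\av{V^0_l}),
\]
an increment of a nondecreasing sequence in $[0,2]$. The covering numbers of the canonical pseudometric are therefore at most $1+2/u^2$, and its diameter is at most $2\sqrt v$. By Dudley's bound, the conditional $L^2$ norm of $\max|Z_n|$ is at most
\[
C\int_0^{2\sqrt v}\sqrt{\log(2+2/u^2)}\,\rmd u\le Cv^{1/4}.
\]
Finally $\E v^{1/2}\le(2^{-p}+4N^{-1/2})^{1/2}$.
\end{proof}

We also need to control the sampling error at all times simultaneously.

\begin{lemma}\label{lem:sample}
Let $\Sigma\ge0$, and let $U^i$ be the chain from $x^i$ with input $\Sigma B^i_{\tau_n}$. If all $U^i_n$ lie in $[0,1]$, then
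\[
\E\max_n\Was_1\Big(\frac1N\sum_i\delta_{U^i_n},\frac1N\sum_i\Law(U^i_n)\Big)\le C\,\frac{1+\Sigma}{\sqrt N}.
\]
\end{lemma}

\begin{proof}
We bound $\Was_1$ by the $L^2(0,1)$ distance between distribution functions and symmetrize. The left side is then at most $2N^{-1/2}\E\max_nZ_n$, where $Z_n$ is the $L^2(0,1)$ norm of $N^{-1/2}\sum_i\varepsilon_i1_{[U^i_n,1]}$. We have $\E Z_0\le1$. Given $(B^i)_i$, the increment $Z_n-Z_l$ has sub-Gaussian norm at most $Cd(n,l)$, where $d(n,l)^2=\av{|U_n-U_l|}\le1$.

Put $U^{ij}=U^i-U^j$ and $Q_n=N^{-2}\sum_{i,j}|U^{ij}_n|$. For $l\le n$, Lemma \ref{lem:comp} gives
\[
(U^{ij}_n)^\pm\le(U^{ij}_l)^\pm+o_{ij},\qquad o_{ij}=\Sigma\,(H(B^i)+H(B^j))(\tau_n-\tau_l)^{1/3}.
\]
If $a'\le a+o$ with $o\ge0$, then $|a'-a|\le a-a'+2o$. Applying this to both parts, we get $|U^{ij}_n-U^{ij}_l|\le|U^{ij}_l|-|U^{ij}_n|+4o_{ij}$. Since $\av{|z|}\le|\av{z}|+N^{-2}\sum_{i,j}|z^i-z^j|$ for $z\in\R^N$, it follows that
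\[
d(n,l)^2\le|\av{U_n}-\av{U_l}|+|Q_n-Q_l|+8\Sigma\av{H(B)}|\tau_n-\tau_l|^{1/3}.
\]
The points $(\av{U_n},Q_n,\tau_n)$ lie in $[0,1]^3$. Cutting this cube into boxes gives $\mathcal N(u)\le C(1+\Sigma\av{H(B)})^3u^{-10}$ for $u\le1$. Dudley's bound now yields $\E\max_nZ_n\le C(1+\Sigma)$.
\end{proof}

\subsection{Convergence of the particle system}\label{sec:conv}

We keep the notation of Subsection \ref{sec:ind}. The next proposition is the central step.

\begin{proposition}\label{prop:core}
Let $X^i$ be the chain from $x^i$ with input $B^i_{\tau_n}+D_n$, where $D$ is random but does not depend on $i$. If $\av{X_n}=\E\av{Y_n}$ for all $n$, then
\[
\E\max_n\av{|X_n-Y_n|}\le C/\sqrt N.
\]
\end{proposition}

\begin{proof}
Write $[\Delta]=\max_n\av{|\Delta_n|}$. By Lemma \ref{lem:dual}(c),
\begin{equation}\label{eq:crude}
[X-Y]\le(2+2\log N)\eps_0.
\end{equation}
Since $\E\eps_0^2\le C/N$, we may assume $N\ge2^{16}$. Put $\bar p=\lfloor\frac18\log_2N\rfloor$ and $\lambda_p=4^p/\sqrt N$. For $0\le p\le\bar p$ we have $\lambda_p\le2^{-p-2}$ and, by Lemma \ref{lem:error},
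\begin{equation}\label{eq:epsp}
\E\eps_p\le C2^{-p/4}/\sqrt N.
\end{equation}

\textbf{The good event}. Let $\mathcal G$ be the event that $\sqrt N\eps_0<2^{\bar p-1}$ and that $\eta(\pm\lambda_p)\le2^{-p-2}$ for all $0\le p\le\bar p$. Markov's inequality gives
\[
P(\mathcal G^c)\le C4^{-\bar p}+C2^{\bar p}N^{-1/2}\le CN^{-1/4}.
\]
By \eqref{eq:crude} and the Cauchy--Schwarz inequality, $\mathcal G^c$ contributes at most $CN^{-5/8}\log N$ to $\E[X-Y]$. From now on we argue pathwise on $\mathcal G$. Let $p_0\le\bar p$ be the least $p\ge0$ with $\sqrt N\eps_0<2^{p-1}$. Then $4^{p_0}\le1+16N\eps_0^2$.

\textbf{Intermediate systems}. For $p_0\le p\le\bar p$ put $e^p_n=\operatorname{sign}(e_n)(|e_n|-\eps_p)^+$. We claim that
\begin{equation}\label{eq:barrier}
|e^p_n|\le\lambda_p\av{V^{\pm\lambda_p}_n}\qquad\text{for all }n.
\end{equation}
This is clear if $e^p_n=0$. Otherwise $\bar V_n>2^{-p}$, so $\av{V^{\pm\lambda_p}_n}\ge2^{-p-1}$ by Lemma \ref{lem:resp}. The claim follows because $\lambda_p2^{-p-1}=2^{p-1}/\sqrt N>\eps_0$.

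We now construct numbers $D^p_n$ with $|D^p_n|\le\lambda_p\tau_n$ such that the chains $X^{i,p}$ from $x^i$ with inputs $B^i_{\tau_n}+D^p_n$ satisfy
\[
\av{X^p_n-Y_n}=e^p_n.
\]
Suppose this is done before step $n$. With the trial value $D^p_n=\lambda_p\tau_n$, the sequence $D^p_j-\lambda_p\tau_j$, $j\le n$, is maximal at $j=n$. Lemma \ref{lem:comp} gives $X^{i,p}_n\ge Y^{i,\lambda_p}_n$, and hence $\av{X^p_n-Y_n}\ge|e^p_n|$ by \eqref{eq:barrier}. In the same way, the trial value $-\lambda_p\tau_n$ gives $\av{X^p_n-Y_n}\le-|e^p_n|$. By continuity some value in between works. Lemma \ref{lem:comp} also shows that $|X^{i,p}_n-Y^i_n|\le2\lambda_p$.

\textbf{Summation}. We pass from $Y$ to $X$ through $X^{p_0},\dots,X^{\bar p}$. First,
\[
[X^{p_0}-Y]\le2\lambda_{p_0}\le2(1+16N\eps_0^2)/\sqrt N.
\]
Next, for $p_0\le p<\bar p$ we have $|e^{p+1}_n-e^p_n|\le\eps_p$ and $|X^{i,p+1}_n-X^{i,p}_n|\le4\lambda_{p+1}$. Lemma \ref{lem:dual}(b) with $\delta=8^{-p}$ gives
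\[
[X^{p+1}-X^p]\le(3+5p)\eps_p+32\cdot2^{-p}/\sqrt N.
\]
Finally $|e_n-e^{\bar p}_n|\le\eps_{\bar p}$, so Lemma \ref{lem:dual}(c) gives $[X-X^{\bar p}]\le(2+2\log N)\eps_{\bar p}\le C(1+\bar p)\eps_{\bar p}$. Altogether, on $\mathcal G$,
\[
[X-Y]\le C\,\frac{1+N\eps_0^2}{\sqrt N}+C\sum_{p=0}^{\bar p}(1+p)\eps_p.
\]
By \eqref{eq:epsp} and $\E\eps_0^2\le C/N$, the right side has expectation at most $C/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
To prove the estimates we condition on $\F_0$, and so take the $X^i_0$ deterministic. Consider the ensemble $I=\{1,\dots,N\}\times\Omega$ with data $(X^i_0,\sigma W^i)$. Let $\hat K$ be a multiplier for it, and put
\[
\hat X^i=\Gamma(X^i_0,\sigma W^i+\hat K),\qquad\hat\nu_t=\frac1N\sum_i\Law(\hat X^i_t).
\]
Then $\hat K$ also solves \eqref{eq:mv} with initial law $L^N_0$, and $\hat\nu_t$ are the marginals of that solution.

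\textbf{The error from the noise}. We claim that
\begin{equation}\label{eq:two}
\E\sup_{t\le T}\av{|X_t-\hat X_t|}\le Ce^{cT}\frac{\sigma\sqrt T}{\sqrt N},\qquad
\E\sup_{t\le T}\Was_1\Big(\frac1N\sum_i\delta_{\hat X^i_t},\hat\nu_t\Big)\le Ce^{cT}\frac{1+\sigma\sqrt T}{\sqrt N}.
\end{equation}
For $\sigma=0$ both left sides vanish, the first by Lemma \ref{lem:uniq}. Let $\sigma>0$. Take the constrained schemes for $X$ and $\hat X$, and rescale both by \eqref{eq:scale} with the deterministic path $g=\hat K^h$.

The scheme for $\hat X$ becomes a family of chains in $[0,1]$. Their inputs have the law of $(\Sigma B^i_{\tau_n})_{i,n}$ for suitable $\tau_n$, where $\Sigma^2=\sigma^2h\sum_{j=1}^mr^{2j-2}\le\sigma^2T$. The scheme for $X$ has the same maps, and its inputs differ by a term common to all $i$. Its empirical mean $r^nq(t_n)$ is the expected empirical mean of the first family. So Proposition \ref{prop:core} applies after dividing space by $\Sigma$, and Lemma \ref{lem:sample} applies directly. We undo the rescaling and let $h\to0$, using Lemma \ref{lem:exist}. This proves \eqref{eq:two}.

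\textbf{The error from the initial positions}. Let $(\zeta,\zeta')$ be an optimal coupling of $L^N_0$ and $\nu_0$, independent of $W$. By Corollary \ref{cor:L1},
\[
\Was_1(\hat\nu_t,\nu_t)\le\E|\Gamma_t(\zeta,\sigma W+\hat K)-\Gamma_t(\zeta',\sigma W+\bar K)|\le e^{cT}\alpha_N.
\]
Replacing $\zeta'$ by $\zeta$ costs at most $e^{cT}\alpha_N$ by \eqref{eq:lip}. Hence $\E\av{|\hat X_t-\bar X_t|}\le2e^{cT}\alpha_N$. Together with \eqref{eq:two}, these bounds give \eqref{eq:main1} and \eqref{eq:main2}.

\textbf{Convergence on path space}. Let $\alpha_N\to0$. By Lemma \ref{lem:exist} and \eqref{eq:lip}, the quantity $\frac1N\sum_i\E[\omega_\delta(X^i)+\omega_\delta(\bar X^i)]$ tends to $0$ with $\delta$, uniformly in $N$. Using \eqref{eq:main2} on a finite grid, we get $\frac1N\sum_i\E\|X^i-\bar X^i\|\to0$. For Lipschitz $f:C([0,T])\to[0,1]$, conditional independence and \eqref{eq:lip} give
\begin{equation}\label{eq:lln}
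\E\Big|\frac1N\sum_if(\bar X^i)-\E f(\bar X)\Big|\le N^{-1/2}+e^{cT}\operatorname{Lip}(f)\,\alpha_N.
\end{equation}
These two facts imply the stated convergence.
\end{proof}

\subsection{Pathwise analysis}

We need three observations. First, rescale the schemes for the $\bar X^i$ with $g=\bar K$, apply Lemma \ref{lem:error} with $p=0$, and let $h\to0$. By \eqref{eq:lip}, the conditional expectation of $\frac1N\sum_i\bar X^i_t$ given $\F_0$ is within $e^{cT}\Was_1(L^N_0,\nu_0)$ of $q(t)$. Therefore
\begin{equation}\label{eq:mean}
\eps:=\sup_{t\le T}\Big|\frac1N\sum_i\bar X^i_t-q(t)\Big|\qquad\text{satisfies}\qquad\E\eps\le e^{cT}\big(\alpha_N+C\sigma\sqrt{T/N}\big).
\end{equation}

Second, let $\Delta=\Gamma(x,w)-\Gamma(x',w')$ and $D=w-w'$. Then
\begin{equation}\label{eq:maxp}
D_t=\max_{[s,t]}D\quad\Longrightarrow\quad\Delta_t\ge-|\Delta_s|-c\int_s^t|\Delta_u|\rmd u.
\end{equation}
Indeed, if $\Delta_t<0$, integrate the equation from the last zero of $\Delta$ in $[s,t]$, or from $s$ if there is none. While $\Delta<0$, both reflection terms push $\Delta$ upwards and its drift is at least $-c|\Delta|$.

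Third, for $\sigma>0$, $x\in[0,1]$, $K\in C_0$ and $0<s\le T$,
\begin{equation}\label{eq:support}
P\big(\tfrac14<\Gamma_t(x,\sigma W+K)<\tfrac34\text{ for all }t\in[s,T]\big)>0.
\end{equation}
To see this, let a path $\varphi$ move from $x$ to $1/2$ with speed $(1+|\mu(\varphi)|)/s$ and then rest. Then $\mu(\varphi)$ is integrable, and $\varphi=\Gamma(x,w)$ for $w=\varphi-x+\int_0^\cdot\mu(\varphi_u)\rmd u$. Now \eqref{eq:support} follows from \eqref{eq:lip} and the full support of Wiener measure.

\begin{proof}[Proof of Theorem \ref{thm:path}]
The last assertion follows from \eqref{eq:support}.

By continuity of paths and compactness of $[0,T]$, there are $\rho,\theta>0$ with the following property: on every sufficiently short time interval, $\bar X$ stays in $[3\rho,1-3\rho]$ with probability at least $2\theta$. Let $\Lambda\ge c$ be a Lipschitz constant for $\mu$ on $[\rho,1-\rho]$. Divide $[0,T]$ into finitely many such intervals, of a length $\delta$ with $8\Lambda\delta\le\theta$.

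Call the label $i$ \emph{good} for an interval if $\bar X^i$ stays in $[2\rho,1-2\rho]$ on it. Apply \eqref{eq:lln} to a Lipschitz cutoff for each interval. Outside an event of probability at most $C'(\alpha_N+N^{-1/2})$, every interval then has at least $\theta N$ good labels. We work outside this event.

Put $\Delta^i=X^i-\bar X^i$ and $D=K^N-\bar K$, so that $|\av{\Delta_t}|\le\eps$. On one interval $[s,s+\delta]$ let
\[
a=\max_i|\Delta^i_s|,\qquad m_t=\max_{u\in[s,t]}|D_u-D_s|,\qquad A_t=2(a+2m_t).
\]
By \eqref{eq:lip}, $|\Delta^i|\le A_t$ on $[s,t]$. Suppose that $A_t\le\rho$. Decreasing $t$ without changing $m_t$, we may assume that $|D_t-D_s|=m_t$. By symmetry, let $D_t-D_s=m_t$.

By \eqref{eq:maxp}, every label satisfies $\Delta^i_t\ge-a-\Lambda\delta A_t$. For a good label, both $X^i$ and $\bar X^i$ stay in $[\rho,1-\rho]$ during $[s,t]$, so $\Delta^i_t\ge m_t-a-\Lambda\delta A_t$. Averaging gives
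\[
\eps\ge\theta m_t-a-\Lambda\delta A_t\ge\tfrac12\theta m_t-2a.
\]
Thus $A_t\le\rho$ implies $m_t\le(2\eps+4a)/\theta$. Since $m$ is continuous and $m_s=0$, this bound holds on the whole interval once $\eps+a$ is below a fixed threshold. The value of $a$ for the next interval is then at most $C'(\eps+a)$.

On the first interval $a=0$. By induction there is a constant $\eps_*>0$ such that $\eps\le\eps_*$ implies $\|D\|+\max_i\|\Delta^i\|\le C'\eps$. The random variable in \eqref{eq:path} is always at most $2$, so \eqref{eq:mean} and Markov's inequality finish the proof.
\end{proof}

\subsection{Estimates uniform in time}

\begin{lemma}\label{lem:contr}
Under the assumptions of Theorem \ref{thm:long} there is $T_*\ge1$, depending only on $\mu$, $\sigma$, $\xi$ and a modulus of continuity of $q$, such that any two solutions of \eqref{eq:mv} satisfy $\Was_1(\nu_{T_*},\nu'_{T_*})\le\frac12\Was_1(\nu_0,\nu'_0)$.
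\end{lemma}

\begin{proof}
Here $c=0$, so the scheme is itself a chain. Fix an integer $T_0\ge64/\sigma^2$ and put $T_*=1+(p+1)T_0$, with an integer $p$ to be chosen. Take $1/h$ an integer. Divide $[1,T_*]$ into $p+1$ blocks of length $T_0$.

\textbf{Linearization}. Let $(\zeta,\zeta')$ be an optimal coupling of the initial laws. For $u\in[0,1]$, let $X^u_n$ be the constrained scheme on $I=\Omega$ started from $(1-u)\zeta+u\zeta'$. The function $\Phi(z)=\E J(z+\sigma W_h)$ has bounded derivatives, and $\Phi'>0$. The $n$-th increment $\kappa(u)$ of $K^h$ is determined by $\E\Phi(X^u_{n-1}+\kappa(u))=q(t_n)$.

We show by induction that $u\mapsto X^u_n$ is Lipschitz with a deterministic constant and, at each fixed $u$, a.s.\ differentiable. Assume this for $n-1$. By monotonicity, $|\kappa(u)-\kappa(u')|\le\operatorname{ess\,sup}|X^u_{n-1}-X^{u'}_{n-1}|$. Taylor's formula and dominated convergence then show that $\kappa$ is differentiable. The argument of $J$ has a density, so the claim follows for $n$.

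Thus $\Delta_n=\partial_uX^u_n$ satisfies \eqref{eq:rec} with deterministic $D$, where $s_n$ is the derivative of $J$ at step $n$. Also $\E\Delta_n=0$ and $\Delta_0=\zeta'-\zeta$. Let $t_m=T_*$. It suffices to prove that $\E|\Delta_m|\le\frac12\E|\Delta_0|$ for all $u$ and all small $h$. We can then integrate in $u$ and let $h\to0$.

\textbf{Two bounds on the derivative}. Put $S_{i,j}=s_i\cdots s_j$, and let $[t_l,t_j]$ be a block. Gaussian integration by parts gives
\[
\sqrt{T_0}\ge\E[X^u_j(W_{t_j}-W_{t_l})\mid\F_{t_l}]=\sigma h\sum_{i=l+1}^j\E[S_{i,j}\mid\F_{t_l}]\ge\sigma T_0\,\E[S_{l+1,j}\mid\F_{t_l}].
\]
Hence $\E[S_{l+1,j}\mid\F_{t_l}]\le1/8$.

On the first block we also have $\E S_{l+1,j}\ge\theta$ for small $h$, where $\theta>0$ depends only on the quantities named in the statement, and not on $p$. Indeed, if the scheme stays in $(\frac14,\frac34)$ on this block, then $S_{l+1,j}\ge e^{-\Lambda T_0}$, with $\Lambda$ the Lipschitz constant of $\mu$ there. The probability of this event is bounded below for small $h$, uniformly over starting points and over all $K^h$ satisfying \eqref{eq:modK} on $[0,1+T_0]$. Otherwise we could extract $h\to0$, $x^h\to x$ and $K^h\to K$ along which it tends to $0$. Lemma \ref{lem:scheme} and Fatou's lemma would then contradict \eqref{eq:support}.

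\textbf{Contraction}. Define $v,y,M$ as in the proof of Lemma \ref{lem:dual}, starting from the index $m$. Choose $p$ with $2e^{-p/8}/\theta\le1/4$. We claim that $y$ has oscillation at most $1/4$ on some block.

Suppose this fails on the last $p$ blocks, and let $[t_l,t_j]$ be the first block. Summing \eqref{eq:var} gives $M_j\le e^{-p/8}$. Let $i$ be a maximum point of $y$ on $[l,j]$. If $i<j$, then \eqref{eq:back} gives $v_i\le S_{i+1,j}v_j+(1-S_{i+1,j})y_i$. Taking expectations,
\[
\theta(y_i-y_j)\le\E[S_{i+1,j}](y_i-y_j)\le\E[S_{i+1,j}(v_j-y_j)]\le M_j.
\]
The minimum is treated in the same way. The oscillation on the first block is thus at most $2M_j/\theta\le1/4$, which proves the claim.

Now let $[t_l,t_j]$ be a block as in the claim. By \eqref{eq:back}, $|v_l-y_l|\le\frac14+2S_{l+1,j}$. Since $\Delta_l$ is $\F_{t_l}$-measurable, \eqref{eq:dual} and Lemma \ref{lem:dual}(a) give
\[
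\E|\Delta_m|=\E[(v_l-y_l)\Delta_l]\le\tfrac12\E|\Delta_l|\le\tfrac12\E|\Delta_0|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Put $d_j=\E\Was_1(L^N_{jT_*},\nu_{jT_*})$. Condition on $\F_{jT_*}$, and start \eqref{eq:mv} at time $jT_*$ from the law $L^N_{jT_*}$. We compare this solution with the particles by \eqref{eq:main1}, and with $\nu$ by Lemma \ref{lem:contr}. This gives $d_{j+1}\le\frac12d_j+C'N^{-1/2}$, and hence $d_j\le2^{-j}\alpha_N+2C'N^{-1/2}$. It remains to apply \eqref{eq:main1} on $[jT_*,(j+2)T_*]$ with $j=\lfloor t/T_*\rfloor$.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
In all three cases $\bar K=0$ by symmetry.

(i) The law $\nu_t$ is uniform for all $t$. Put $R=\sup_t\Was_1(L^N_t,\nu_t)$ and suppose that $\sqrt N\,\E R\to0$ along a subsequence. We have $K^N=\av{k}-\av{W}$. It\^o's formula for $\av{(X-\frac12)^2}$ gives $\E\av{|k|_T}\le\frac14+T$. For $f(x)=\cos2\pi x$ we have $f'(0)=f'(1)=0$, so
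\[
\av{f(X_T)}-\av{f(X_0)}=M_T+\frac{N-1}{2N}\int_0^T\av{f''(X_t)}\rmd t+\int_0^T\av{f'(X_t)}\rmd\av{k}_t,
\]
where $\rmd M=\frac1N\sum_i(f'(X^i)-\av{f'(X)})\rmd W^i$. The functions $f,f',f''$ have integral zero. Hence $|M_T|\le C'R(1+\av{|k|_T})$, and $\sqrt NM_T\to0$ in probability.

On the other hand, the quadratic variation of $\sqrt NM$ at time $T$ is $\int_0^T\operatorname{Var}_{L^N_t}(f')\rmd t$. It is bounded and tends to $2\pi^2T$ in probability. So $\sqrt NM_T$ is bounded in $L^4$ and its second moment tends to $2\pi^2T$. This is a contradiction.

(ii) Let $z$ be the distance from $1/2$ of the proportion of the $\zeta^i$ that equal $3/4$. The recentring moves every point by $z/2$. Hence $\Was_2(L^N_0,\nu_0)\ge\frac12(\sqrt z-z)$, whose expectation has order $N^{-1/4}$.

(iii) Suppose that \eqref{eq:path} holds with some $C'$. For small rational $\eps>0$ put
\[
\nu^\eps=(\tfrac12+\eps)\delta_a+(\tfrac12-\eps)\delta_1,\qquad a=\eps/(\tfrac12+\eps).
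\]
This law has mean $1/2$, and $\Was_1(\nu^\eps,\nu_0)\le2\eps$. Let $K^\eps$ solve \eqref{eq:mv} for it. Take $L^N_0=\nu^\eps$ along a sequence $N\to\infty$. Theorem \ref{thm:path} applies to $\nu^\eps$ and gives $K^N\to K^\eps$ in probability. Hence $\|K^\eps\|\le2C'\eps$ for small $\eps$.

Let $g_t=\frac18\log^+(t/t_0)$, with $t_0>0$ so small that $g_T>4C'$. Then $K^\eps-\eps g$ attains its minimum on $[0,T]$ at some $t>t_0$. By \eqref{eq:maxp}, $\Gamma_t(x,W+K^\eps)\le\Gamma_t(x,W+\eps g)$ for all $x$.

Put $u_s(x)=\E\Gamma_s(x,W)$, the mean of reflected Brownian motion. We have $u_s(1-x)=1-u_s(x)$ and $u_s(x)\le x+\sqrt s$. The derivative $u_s'(x)$ is the probability that $x+W$ stays in $(0,1)$ up to time $s$, so $0\le u_s'(x)\le\min(x,1-x)/\sqrt s$. Below, the error terms may depend on $t_0$ but are uniform in $t\in[t_0,T]$. For $x\in\{a,1\}$, the Girsanov and It\^o formulas give
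\begin{align*}
\E\Gamma_t(x,W+\eps g)-u_t(x)&=\eps\int_{t_0}^t\dot g_s\,\E u'_{t-s}(\Gamma_s(x,W))\rmd s+O(\eps^2)\\
&\le\frac\eps8\int_{t_0}^t\frac{a+\sqrt s}{s\sqrt{t-s}}\rmd s+O(\eps^2)\le\frac{\pi\eps}8+O(\eps^2).
\end{align*}
Moreover $u_t(a)=u_t(0)+O(\eps^2)$ and $u_t(0)\le\sqrt T=\frac14$, so
\[
\int u_t\,\rmd\nu^\eps=\tfrac12-\eps+2\eps u_t(0)+O(\eps^2)\le\tfrac12-\tfrac\eps2+O(\eps^2).
\]
The constraint at time $t$ now gives $\frac12\le\frac12-(\frac12-\frac\pi8)\eps+O(\eps^2)$, which is false for small $\eps$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:one} and Lemma \ref{lem:scheme}}

\textbf{Uniqueness}. The difference of two solutions with the same data has bounded variation and satisfies $\rmd|X-X'|^2\le2c|X-X'|^2\rmd t$. So $X=X'$, and then $k=k'$.

\textbf{Existence and convergence}. Let $(x^h,w^h)\to(x,w)$. By \eqref{eq:modx}, every subsequence of the schemes has a further subsequence which converges uniformly. It suffices to show that any such limit $X$ is a solution. Put $\ell=x+w-X$. The corresponding quantity for the scheme has increments of the form $y-J(y)$. Passing to the limit in the definition of $J$ gives the following on any compact time interval:
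\begin{itemize}
\item if $0<X<1$ there, then $\rmd\ell=\mu(X)\rmd t$;
\item if $X>a>0$ there, then $\rmd\ell\ge(\inf_{(a,1)}\mu)\,\rmd t$;
\item if $X<a<1$ there, then $\rmd\ell\le(\sup_{(0,a)}\mu)\,\rmd t$.
\end{itemize}
The infimum and the supremum are finite. Finitely many intervals of the last two kinds cover $[0,T]$, so $\ell$ has bounded variation.

Letting $a\uparrow1$ gives $\rmd\ell\ge\mu(1)\rmd t$ on the set $\{X=1\}$. If $\mu(1)=\infty$, this means that the set is Lebesgue null and that $\rmd\ell\ge0$ on it. The set $\{X=0\}$ is symmetric. Hence $\mu(X)$ is integrable, $k=\ell-\int_0^\cdot\mu(X_s)\rmd s$ has the required signs, and
\begin{equation}\label{eq:tv}
\int_0^T|\mu(X_t)|\rmd t+|k|_T\le|\ell|_T+C_{\mu,T}.
\end{equation}

\textbf{The estimates}. Summation by parts shows that the input in \eqref{eq:scale} satisfies $|u_n|\le\|w\|$. Lemma \ref{lem:comp} therefore gives the first bound in \eqref{eq:lip} as $h\to0$. The second bound is the limit of \eqref{eq:modx}.

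Finally let $\omega_\delta(w)+\beta(\delta)<1/3$. On an interval of length $\delta'\le\delta$, the path $X$ stays above $1/3$ or stays below $2/3$, and the increment of $\ell$ is at most $1$ in absolute value. By the one-sided bounds above, the variation of $\ell$ on this interval is at most $1+2b_{1/3}\delta'$. Thus $|\ell|_T\le1+T/\delta+2b_{1/3}T$, and \eqref{eq:tv} gives the last claim. \qed

\end{document}
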